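\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\PV}{PV}

\title{The phase diagram of the iterated Poisson--Voronoi approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-run behaviour of the iterated Poisson--Voronoi approximation of a Borel set in $\R^d$, $d\ge2$, for every non-decreasing sequence of intensities $\lambda_n$. Explicit series tests separate four regimes. The iterates become empty, or escape to infinity, or converge weakly to a random function which is not an indicator, or converge to a random set. For $d\ge3$ the transitions occur at $\lambda_n=n$, $n^{d/2}$ and $\exp(n^{1-2/d})$. In the first regime we obtain exact asymptotics for the variance of the volume and for the survival probability, together with an exponential limit law. The intensities $\lambda_n=n\lambda$ of Th\"ale and Yukich are critical in every dimension. In the plane their $n$th iterate is non-empty with probability asymptotic to $\lambda\Vol(A)/\log\log n$.
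\end{abstract}

\section{Main results}

Let $\cP$ be a stationary Poisson point process in $\R^d$, $d\ge2$. The Poisson--Voronoi approximation $\PV(A,\cP)$ of a Borel set $A$ is the union of those Voronoi cells of $\cP$ whose nuclei belong to $A$. It was proposed in \cite{KT} as an estimator of a set which can be observed only at the points of $\cP$. A single approximation is well understood. It is consistent \cite{Pen} and its volume is unbiased \cite{HR,RSZ}. For sufficiently regular $A$ the volume has surface-order variance and Gaussian fluctuations \cite{Sch,Yu,TY,LSY}.

Much less is known when the operation is repeated. Let $\cP_1,\cP_2,\dots$ be independent stationary Poisson processes with intensities $0<\lambda_1\le\lambda_2\le\cdots$, and put
\[
A_0:=A,\qquad A_n:=\PV(A_{n-1},\cP_n),\quad n\ge1 .
\]
When $A$ is itself a Voronoi cell, these are the aggregate cells of Tchoumatchenko and Zuyev \cite{TZ}, who studied the existence of a limit and bounded the dimension of its boundary. Th\"ale and Yukich \cite{TY} took $\lambda_n=n\lambda$. They considered expectations for fixed $n$ as $\lambda\to\infty$ and left the variance open. Each iteration adds a new error to the earlier ones, so the basic question is how fast the samples must grow for the set to persist. We answer this for all non-decreasing sequences $(\lambda_n)$.

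Throughout, $A$ is a Borel set with $v:=\Vol(A)\in(0,\infty)$. No regularity is assumed. By unbiasedness, $V_n:=\Vol(A_n)$ is a non-negative martingale, and we denote its almost sure limit by $V_\infty$. We put
\[
r_n:=\lambda_n^{-1/d},\qquad \sigma_{k,n}^2:=r_k^2+\dots+r_n^2,\qquad \tau_n:=\sigma^2_{n,\infty},
\]
and
\[
S_n:=\sum_{k=1}^n a_k,\qquad
a_k:=\begin{cases}1/(\lambda_k\log(k+1)),&d=2,\\ 1/\lambda_k,&d\ge3.\end{cases}
\]

\begin{theorem}\label{thm:ext}
\emph{(a)} If $S_\infty<\infty$, then $V_n\to V_\infty$ in $L^2$. In particular, $\Pp[V_\infty>0]>0$.

\emph{(b)} If $S_\infty=\infty$, then almost surely $A_n=\varnothing$ for all large $n$. Moreover, there is a constant $\gamma_d\in(0,\infty)$ depending only on $d$, with $\gamma_2=2$, such that
\[
\Var V_n\sim\gamma_d\,v\,S_n\qquad\text{and}\qquad
\Pp[A_n\ne\varnothing]\sim\frac{2v}{\gamma_dS_n}.
\]
The conditional law of $V_n/S_n$ given $A_n\neq\varnothing$ converges to the exponential law with mean $\gamma_d/2$.
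\end{theorem}

Thus for $\lambda_n=n\lambda$ the iteration always ends with the empty set, and
\[
\Pp[A_n\ne\varnothing]\sim\frac{\lambda v}{\log\log n}\quad(d=2),\qquad
\Pp[A_n\ne\varnothing]\sim\frac{2\lambda v}{\gamma_d\log n}\quad(d\ge3).
\]

Survival of the volume does not imply that the sets converge. When $\tau_1<\infty$, convergence is decided by a second series,
\[
\Theta_n:=\sum_{k=1}^n\omega_k,\qquad \omega_k:=\frac1{\lambda_k\,\tau_k^{d/2}L_k}.
\]
Here $L_k:=1$ if $d\ge3$. If $d=2$, then $L_k:=\log(1+\ell_k)$, where $\ell_k$ is the number of $j\ge k$ with $\lfloor\log_2\lambda_j\rfloor=\lfloor\log_2\lambda_k\rfloor$.

\begin{theorem}\label{thm:conv}
If $\tau_1=\infty$, then $\E\Vol(A_n\cap K)\to0$ for every compact $K$. If $\tau_1<\infty$, then almost surely $\1_{A_n}$ converges weakly in $L^2(\R^d)$ to a random function $u$ with $0\le u\le1$ and $\int u=V_\infty$, and the following alternative holds.

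\emph{(a)} If $\Theta_\infty=\infty$, then $u$ is the indicator of a random set $A_\infty$, and $\Vol(A_n\triangle A_\infty)\to0$ almost surely. There are $c,C\in(0,\infty)$ depending only on $d$ such that
\[
\E\Vol(A_n\triangle A_\infty)\le Cv\,e^{-c\Theta_n}.
\]

\emph{(b)} If $\Theta_\infty<\infty$, then almost surely on $\{V_\infty>0\}$ the function $u$ is not an indicator.
\end{theorem}

Hence the iterates converge in symmetric difference to a non-trivial random set if and only if $\tau_1<\infty$ and $\Theta_\infty=\infty$. The table gives examples of $\lambda_n$ in each regime.
\begin{center}
\begin{tabular}{l|l|l}
 & $d=2$ & $d\ge3$\\ \hline
extinction & $n^a$, $0\le a\le1$ & $n^a$, $0\le a\le1$\\
escape to infinity & $n\log^b(n+1)$, $0<b\le1$ & $n^a$, $1<a\le d/2$\\
limit is not a set & $n\log^b(n+1)$, $b>1$ & $n^a$, $a>d/2$, or $e^{n^\beta}$, $0<\beta<1-2/d$\\
limit is a set & $n^a$, $a>1$ & $e^{n^\beta}$, $\beta\ge1-2/d$
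\end{tabular}
\end{center}

Above the critical exponent $1-2/d$ the limit also exists in a topological sense.

\begin{theorem}\label{thm:top}
Let $\lambda_n=\lambda\exp(bn^\beta)$ with $\lambda,b>0$ and $1-2/d<\beta\le1$. Almost surely, each point outside a closed Lebesgue null set has a neighbourhood which is either contained in $A_n$ for all large $n$ or disjoint from $A_n$ for all large $n$. In particular, $A_\infty$ may be chosen open with $\Vol(\partial A_\infty)=0$.
\end{theorem}

Our last result is non-asymptotic. For a Borel set $E$ of finite volume put
\[
g_E(z):=\Vol(E\setminus(E+z)),\qquad e_E(r):=\int_{|z|\le1}g_E(rz)\,dz .
\]

\begin{theorem}\label{thm:var}
Let $d\ge3$. There are $c,C\in(0,\infty)$ depending only on $d$ such that, for all $n$,
\[
c\sum_{k=1}^n\frac{e_A(\sigma_{1,k})}{\lambda_k}\le\Var V_n\le C\sum_{k=1}^n\frac{e_A(\sigma_{1,k})}{\lambda_k}.
\]
\end{theorem}

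For a smooth compact body $A$, intensities $n\lambda$ and large $\lambda$, which is the regime of \cite{TY}, the variance is therefore of order $n^{1/2-1/d}\lambda^{-1-1/d}\mathcal H^{d-1}(\partial A)$.

\medskip\noindent\textbf{Remarks.}
(i) \emph{Related work.} The description of $\Pp[x\in A_n]$ by a sum of independent displacements goes back to \cite{TZ}. This sum converges exactly when $\tau_1<\infty$. Theorem \ref{thm:conv} shows that the sets need a much stronger condition. We know of no earlier necessary and sufficient criterion for their convergence or extinction. In Lemma \ref{lem:one}, the use of the covariogram follows \cite{RSZ}, and the lower bound by the first chaos follows Schulte \cite{Sch}.

(ii) \emph{Voter models and branching processes.} For constant intensities, Theorem \ref{thm:ext}(b) is the counterpart of the theorems of Sawyer \cite{Saw} and of Bramson and Griffeath \cite{BG} on the voter model. We borrow from Cox, Durrett and Perkins \cite{CDP} the strategy of replacing a quadratic variation by a multiple of the total mass. A series like $S_n$ governs branching processes in varying environment \cite{Ker}, and the series $\Theta_n$ resembles the Dvoretzky--Erd\H{o}s test \cite{DE}. None of these results is used below.

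(iii) \emph{Learning from one's own output.} The set $A_n$ is the decision region of a nearest neighbour classifier trained on a fresh sample labelled by its predecessor. Our theorems give the exact growth of the sample sizes which prevents, in this model, the collapse of recursively trained procedures discussed in \cite{Shu}. Keeping the old samples leads to a different process, the Poissonian colouring of \cite{Ald,BBCS}.

(iv) \emph{The constant $\gamma_d$.} Let $d\ge3$. Move two points repeatedly to their nearest neighbours in independent Poisson processes of unit intensity. Let $\pi(z)$ be the probability that they eventually merge when their initial difference is $z$. The proof gives $\gamma_d=\int(\pi-p*p*\pi)\,dz$, with $p$ as defined in Section \ref{sec:frame}. We do not evaluate this integral.

(v) \emph{Scope.} Monotonicity of $(\lambda_n)$ is used throughout. We do not know whether the conclusion of Theorem \ref{thm:top} holds at $\beta=1-2/d$ for $d\ge3$, or for $\lambda_n=n^a$ with $a>1$ in the plane.

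\medskip
Section \ref{sec:frame} writes the iteration as a heat flow with martingale noise and derives the identity on which all proofs rest. It also contains the proof of Theorem \ref{thm:var}. Theorems \ref{thm:conv} and \ref{thm:top} are proved in Section \ref{sec:conv} and Theorem \ref{thm:ext} in Section \ref{sec:ext}. The variance asymptotics needed there are established in Section \ref{sec:var}.

\section{Framework and general estimates}\label{sec:frame}

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Constants depend only on $d$ unless we say otherwise. The norm of $L^2(\R^d)$ is $\|\cdot\|$, and $\kappa_d$ is the volume of the unit ball. The symbol $d\xi$ stands for Lebesgue measure divided by $(2\pi)^d$. Put $f_n:=\1_{A_n}$ and $\F_n:=\sigma(\cP_1,\dots,\cP_n)$.

\subsection*{The mean flow}

Let $\nu_n(x)$ be the point of $\cP_n$ nearest to $x$, so that $f_n=f_{n-1}\circ\nu_n$ almost everywhere. The displacement $\nu_n(x)-x$ has density $p_n(z):=r_n^{-d}p(z/r_n)$, where $p(z):=\exp(-\kappa_d|z|^d)$. Hence
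\[
\E[f_n\mid\F_{n-1}]=p_n*f_{n-1}.
\]
Put $p_{k,n}:=p_k*\dots*p_n$ and $h_{k,n}:=(\hat p_{k,n})^2$. The empty convolution is the identity, and $n=\infty$ is allowed when $\tau_1<\infty$.

The density $p$ is symmetric, has finite variance, and has integrable derivatives up to order $d$. It follows that $1-C|\xi|^2\le\hat p(\xi)^2\le(1+c|\xi|^2)^{-d}$. Taking products gives
\begin{equation}\label{eq:h}
1-C\sigma_{k,n}^2|\xi|^2\le h_{k,n}(\xi)\le(1+c\sigma_{k,n}^2|\xi|^2)^{-d}.
\end{equation}
Let $E$ have finite volume $V$. By Plancherel's theorem,
\begin{equation}\label{eq:pl}
g_E(z)=\int(1-\cos\langle\xi,z\rangle)|\hat\1_E|^2\,d\xi,\qquad
e_E(r)\asymp\int\min(1,r^2|\xi|^2)|\hat\1_E|^2\,d\xi .
\end{equation}
Since $|\hat\1_E|\le V$, we obtain
\begin{equation}\label{eq:heat}
V-\|p_{k,n}*\1_E\|^2\asymp e_E(\sigma_{k,n}),\qquad
\|p_{k,n}*\1_E\|^2\lesssim V^2\sigma_{k,n}^{-d}.
\end{equation}
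For small $c$ the ball $\{|\xi|\le cV^{-1/d}\}$ carries at most half of $\int|\hat\1_E|^2d\xi=V$. This gives the Nash-type inequality
\begin{equation}\label{eq:nash}
e_E(r)\gtrsim V\min(1,r^2V^{-2/d}).
\end{equation}

\subsection*{One approximation step}

\begin{lemma}\label{lem:one}
Let $\cP$ have unit intensity and let $E$ have finite volume. Put $M:=\1_{\PV(E,\cP)}-p*\1_E$ and $q:=\Var\Vol(\PV(E,\cP))$. Then:
\begin{enumerate}
\item[\rm(a)] $q\asymp e_E(1)\asymp\E\|M\|^2$;
\item[\rm(b)] $\iint|\Cov(M(x),M(y))|(1+|x-y|^2)\,dx\,dy\lesssim q$ and $\E(\int M)^4\lesssim q^2+q$;
\item[\rm(c)] $q=\int g_E\,d\mu$ for a finite signed measure $\mu$ which does not depend on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu(x)$ be the point of $\cP$ nearest to $x$. Put $R_x:=|\nu(x)-x|$ and $\chi_x:=\1_E(\nu(x))-\1_E(x)$, so that $M(x)=\chi_x-\E\chi_x$.

Consider $j\in\{2,4\}$ points $x_1,\dots,x_j$ forming a set of diameter $\Delta>0$. They split into two non-empty groups at distance at least $\Delta/3$. The variables $\chi_{x_i}\1\{R_{x_i}<\Delta/6\}$ of one group are independent of those of the other, so the joint cumulant of all $j$ of them vanishes. As $|\chi|\le1$, multilinearity gives
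\[
|\mathrm{cum}(\chi_{x_1},\dots,\chi_{x_j})|\lesssim\sum_i\E\big[|\chi_{x_i}|\1\{R_{x_i}\ge\Delta/6\}\big].
\]
In the $i$th term we integrate first over the other points, which lie within distance $6R_{x_i}$ of $x_i$. Using \eqref{eq:pl}, we get
\[
\int|\mathrm{cum}(\chi_{x_1},\dots,\chi_{x_j})|(1+\Delta^2)\,dx_1\cdots dx_j
\lesssim\int g_E(z)(1+|z|)^{3d+2}p(z)\,dz\lesssim e_E(1).
\]
This proves $q\lesssim e_E(1)$, and also (b) with $e_E(1)$ in place of $q$. For the fourth moment one first integrates over a bounded region and then uses Fatou's lemma. Further, $\E\|M\|^2=\Vol(E)-\|p*\1_E\|^2\asymp e_E(1)$ by \eqref{eq:heat}.

For the lower bound, let $\varphi(x)$ be the expected change in the volume of the approximation when the point $x$ is added to $\cP$. The Fock space expansion of the variance \cite{LP} gives $q\ge\|\varphi\|^2$. The new point captures $y$ if $|y-x|<R_y$. Hence $\varphi=\1_E-k*\1_E$, where
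\[
k(z):=\int\1\{|w-z|<|w|\}p(w)\,dw
\]
is a probability density. Choose $\delta\in(0,1)$ such that $\int|k(z+w)-k(z)|\,dz\le1/2$ whenever $|w|\le\delta$. If $x\in E$, $y\notin E$ and $|x-y|\le\delta$, then $\varphi(x)-\varphi(y)\ge1/2$, and so $\varphi(x)^2+\varphi(y)^2\ge1/8$. Integration over these pairs gives $\|\varphi\|^2\gtrsim e_E(\delta)\asymp e_E(1)$. This completes (a) and (b).

Finally, put $Z(z):=\nu(z)-\nu(0)$. Define $Z'(z)$ in the same way, but with $\nu(z)$ and $\nu(0)$ taken from independent processes. By stationarity,
\[
\int\Cov(M(x),M(x+z))\,dx=\E g_E(Z'(z))-\E g_E(Z(z)).
\]
The total variation distance between the laws of $Z(z)$ and $Z'(z)$ is $O(\Pp[R_0\ge|z|/2])$, which is integrable in $z$. Thus (c) holds with $\mu:=\int(\mathrm{law}\,Z'(z)-\mathrm{law}\,Z(z))\,dz$.
\end{proof}

\subsection*{An energy identity}

Put $M_n:=f_n-p_n*f_{n-1}$ and $q_n:=\Var[V_n\mid\F_{n-1}]$. After rescaling, Lemma \ref{lem:one} yields
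\begin{equation}\label{eq:q}
q_n\asymp r_n^de_{A_{n-1}}(r_n)\lesssim r_n^dV_{n-1},\qquad
\E[(V_n-V_{n-1})^4\mid\F_{n-1}]\lesssim q_n^2+r_n^{2d}q_n .
\end{equation}
For $m<n$ we have
\begin{equation}\label{eq:duh}
f_n=p_{m+1,n}*f_m+\sum_{k=m+1}^np_{k+1,n}*M_k .
\end{equation}
The terms on the right are orthogonal in conditional mean. Since $f_n$ is an indicator, $\|f_n\|^2=V_n$. Therefore
\begin{equation}\label{eq:energy}
V_m=\|p_{m+1,n}*f_m\|^2+\sum_{k=m+1}^n\E[W_{k,n}\mid\F_m],
\end{equation}
where $W_{k,n}:=\E[\|p_{k+1,n}*M_k\|^2\mid\F_{k-1}]$.

\begin{lemma}\label{lem:W}
For $k\le n\le\infty$ we have $W_{k,n}\asymp q_k\sigma_{k,n}^{-d}$. If $d=2$, then also
\[
\Big|W_{k,n}-\frac{q_k}{2\sigma_{k,n}^2}\Big|\lesssim\frac{q_kr_k^2}{\sigma_{k,n}^4}.
\]
\end{lemma}

\begin{proof}
Let $G(\xi):=\E[|\hat M_k(\xi)|^2\mid\F_{k-1}]$, so that $W_{k,n}=\int h_{k+1,n}G\,d\xi$. By Lemma \ref{lem:one},
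\[
G\lesssim q_k,\qquad |G(\xi)-q_k|\lesssim q_kr_k^2|\xi|^2,\qquad \int G\,d\xi\lesssim q_kr_k^{-d}.
\]
With \eqref{eq:h} this gives $W_{k,n}\lesssim q_k\min(\sigma_{k+1,n}^{-d},r_k^{-d})$. The lower bound comes from the ball $\{|\xi|\le c/\sigma_{k,n}\}$, on which $h_{k+1,n}G\ge q_k/4$.

For $d=2$ the density $p$ is Gaussian and $h_{k+1,n}(\xi)=\exp(-\sigma_{k+1,n}^2|\xi|^2/(2\pi))$. Its integral is $1/(2\sigma^2_{k+1,n})$. This gives the second claim when $\sigma_{k+1,n}\ge r_k$. Otherwise the second claim follows from the first.
\end{proof}

We shall sum \eqref{eq:energy} over $n$ with suitable weights. For $Y>0$ put
\[
w_n^Y:=\frac{r_n^2}{\log(2+Y/r_n^2)}\quad(d=2),\qquad w_n^Y:=r_n^d\quad(d\ge3).
\]

\begin{lemma}\label{lem:w}
Let $0\le w_n\le w_n^Y$ for all $n$. Then, for each $k$,
\[
\sum_{n\ge k}w_n\sigma_{k,n}^{-d}\le
\begin{cases}1+1/\log(2+Y/r_k^2)+Y^{-1}\sum_nw_n,&d=2,\\ C,&d\ge3.\end{cases}
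\]
\end{lemma}

\begin{proof}
Monotonicity gives $r_n^2/\sigma_{k,n}^2\le1/(n-k+1)$, which settles $d\ge3$. Let $d=2$. The terms with $\sigma_{k,n}^2>Y$ contribute at most $Y^{-1}\sum_nw_n$. If there are any other terms, the sum of $r_n^2/\sigma_{k,n}^2$ over them is at most $1+\log(Y/r_k^2)$. It remains to use $\log(2+Y/r_n^2)\ge\log(2+Y/r_k^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
By \eqref{eq:energy} with $m=0$, \eqref{eq:heat} and Lemma \ref{lem:W},
\[
e_A(\sigma_{1,j})\asymp\sum_{k\le j}\sigma_{k,j}^{-d}\,\E q_k .
\]
Multiply by $r_j^d$ and sum over $j\le n$. The coefficient of $\E q_k$ lies between $1$ and $C$ by Lemma \ref{lem:w}. Finally, $\sum_{k\le n}\E q_k=\Var V_n$.
\end{proof}

\section{Proofs of Theorems \ref{thm:conv} and \ref{thm:top}}\label{sec:conv}

If $\tau_1=\infty$, then \eqref{eq:heat} gives
\[
\E\Vol(A_n\cap K)\le\Vol(K)^{1/2}\|p_{1,n}*f_0\|\to0 .
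\]
For the rest of this section let $\tau_1<\infty$, and put
\[
u_n:=p_{n+1,\infty}*f_n=u_0+\sum_{k\le n}p_{k+1,\infty}*M_k .
\]
This is a martingale in $L^2(\R^d)$ with $0\le u_n\le1$ and $\int u_n=V_n$. Since $\E\|u_n\|^2\le v$, it converges almost surely and in mean square to some $u$. We have $\E u=u_0$, so $\E\int u=v$. Fatou's lemma gives $\int u\le V_\infty$ and $\E V_\infty\le v$, whence $\int u=V_\infty$ almost surely. By Scheff\'e's lemma, also $\E\int|u_n-u|\to0$.

Almost surely $\sup_n\|f_n\|^2=\sup_nV_n<\infty$, and $p_{n+1,\infty}$ is an approximate identity. Hence $f_n-u_n\to0$ weakly, and so $f_n\to u$ weakly. Define
\[
D_n:=\E\int u_n(1-u_n)=v-\E\|u_n\|^2 .
\]
Then $D_{k-1}-D_k=\E W_{k,\infty}$, and $D_n$ decreases to $\E\int u(1-u)$.

\begin{lemma}\label{lem:decay}
We have $D_n\lesssim v\,e^{-c\Theta_n}$.
\end{lemma}

\begin{proof}
Call the non-empty sets of the form $\{n:t/2<\tau_n\le t\}$, with $t$ an integer power of $2$, \emph{blocks}. They are consecutive finite intervals. Fix a block $I$, and let $t$ be the corresponding power of $2$.

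\emph{Step 1: weights.} We construct $w_n\ge0$, supported on $I$, such that
\begin{equation}\label{eq:blockw}
\sup_k\sum_{n\ge k}w_n\sigma_{k,n}^{-d}\lesssim1
\qquad\text{and}\qquad
\theta:=t^{-d/2}\sum_nw_n\asymp\sum_{n\in I}\omega_n .
\end{equation}
Note that $\sum_{n\in I}\omega_n\lesssim1$, because $\sum_{n\in I}r_n^2\le t$. For $d\ge3$ take $w_n=r_n^d$ on $I$.

For $d=2$ put $Y:=\sum_{n\in I}r_n^2/L_n$, and discard those $n\in I$ with $\ell_n\le\varepsilon(Y\lambda_n)^{1/2}$. Among the indices with $2^s\le\lambda_n<2^{s+1}$, the numbers $\ell_n$ are distinct positive integers. Thus at most $\varepsilon(2^{s+1}Y)^{1/2}$ of these indices are discarded, and none is if this quantity is below $1$. Summing over $s$, we see that the discarded indices contribute $O(\varepsilon^2Y)$ to $Y$. Fix $\varepsilon$ so that they contribute at most $Y/2$. The remaining indices satisfy $L_n\ge c\log(2+Y/r_n^2)$. On them put $w_n:=cr_n^2/L_n$. Then \eqref{eq:blockw} follows from Lemma \ref{lem:w}.

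\emph{Step 2: contraction.} Let $J\ge3$ be a large constant. Let $m$ be the last index of the $J$th block before $I$, and let $m'$ be the last index of $I$. Then $\tau_{m+1}\ge2^{J-2}t$. For $n\in I$, formula \eqref{eq:duh} gives
\[
D_n=\E\|f_n\|^2-\E\|u_n\|^2\le\E\int h_{m+1,n}(1-h_{n+1,\infty})|\hat f_m|^2\,d\xi+\sum_{k=m+1}^n\E W_{k,n}.
\]
Since $\sigma_{m+1,n}^2\ge\tau_{m+1}/2$, it follows from \eqref{eq:h} that
\[
h_{m+1,n}(1-h_{n+1,\infty})\lesssim\frac{t|\xi|^2}{1+\tau_{m+1}|\xi|^2}\lesssim2^{-J}(1-h_{m+1,\infty}).
\]
We fix $J$ so that the first term in the bound on $D_n$ is at most $D_m/2$.

Next we claim that $\sum_{n\ge k}w_nW_{k,n}\lesssim t^{d/2}W_{k,\infty}$ for every $k$. If $\tau_k\le2t$, the left side is $O(q_k)$ by \eqref{eq:blockw}, and $q_k\asymp\tau_k^{d/2}W_{k,\infty}$. If $\tau_k>2t$, then $\sigma_{k,n}^2\ge\tau_k/2$ for $n\in I$. So $W_{k,n}\lesssim W_{k,\infty}$, while $\sum_nw_n\lesssim t^{d/2}$. This proves the claim.

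Multiply the bound on $D_n$ by $t^{-d/2}w_n$, sum over $I$, and use $D_{m'}\le D_n$. This yields
\[
\theta D_{m'}\le\tfrac12\theta D_m+C(D_m-D_{m'}).
\]
As $\theta\lesssim1$, we conclude that $D_{m'}\le(1-c\theta)D_m$. Iterate this along every $J$th block, choosing the residue class modulo $J$ which carries the largest share of $\Theta_n$. The first $J$ blocks and the block containing $n$ contribute only $O(1)$ to $\Theta_n$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}(a)]
By Lemma \ref{lem:decay}, $\E\int u(1-u)=0$. So $u=\1_{A_\infty}$ for a random set $A_\infty$. Almost surely $f_n\to u$ weakly and $\|f_n\|^2=V_n\to V_\infty=\|u\|^2$. The convergence is therefore strong, that is, $\Vol(A_n\triangle A_\infty)\to0$. Since $\E[u\mid\F_n]=u_n$, we obtain from \eqref{eq:pl} and \eqref{eq:heat} that
\[
\E\Vol(A_n\triangle A_\infty)=2\,\E\int(1-\hat p_{n+1,\infty})|\hat f_n|^2\,d\xi\lesssim\E\, e_{A_n}(\tau_{n+1}^{1/2})\asymp D_n .\qedhere
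\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}(b)]
Condition on $\F_m$ and put
\[
Q_k:=\E[q_k\mid\F_m],\qquad D:=\int u_m(1-u_m),\qquad \varepsilon_m:=\sum_{n>m}\omega_n .
\]
For $n>m$ we have $\|p_{m+1,n}*f_m\|\ge\|u_m\|$. So \eqref{eq:energy} and Lemma \ref{lem:W} give
\begin{equation}\label{eq:upper}
\sum_{k=m+1}^nQ_k\sigma_{k,n}^{-d}\lesssim D .
\end{equation}
Moreover, $\sum_{n\ge k}\omega_n\sigma_{k,n}^{-d}\gtrsim\tau_k^{-d/2}$. For $d\ge3$ the term $n=k$ suffices. For $d=2$ use the terms with $k\le n<k+\ell_k$. They satisfy $L_n\le L_k$ and $r_n^2\ge r_k^2/2$, so each is at least $(2\tau_kL_k(n-k+1))^{-1}$. Multiplying \eqref{eq:upper} by $\omega_n$ and summing now gives
\[
\sum_{k>m}Q_k\tau_k^{-d/2}\lesssim\varepsilon_mD .
\]
In particular, $\E[\|u-u_m\|^2\mid\F_m]\lesssim\varepsilon_mD$.

Put $\Lambda:=\int(1-2u_m)(u-u_m)$. This is the sum over $k>m$ of the martingale differences $\int\psi_kM_k$, where $\psi_k:=p_{k+1,\infty}*(1-2u_m)$ is bounded by $1$. By Lemma \ref{lem:one}(b),
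\[
\E[\Lambda^2\mid\F_m]\lesssim\sum_{k>m}Q_k\lesssim\tau_{m+1}^{d/2}\varepsilon_mD .
\]
We have the identity
\[
\int u(1-u)=D+\Lambda-\|u-u_m\|^2 .
\]
If the left side vanishes, then $|\Lambda|\ge D/2$ or $\|u-u_m\|^2\ge D/2$. On $\{V_m\ge\tau_{m+1}^{d/2}\}$ we have $D\gtrsim\tau_{m+1}^{d/2}$ by \eqref{eq:heat} and \eqref{eq:nash}. On this event Markov's inequality therefore gives
\[
\Pp[u\text{ is an indicator}\mid\F_m]\lesssim\varepsilon_m .
\]
On $\{V_\infty>0\}$ this bound holds for all large $m$, and $\varepsilon_m\to0$. L\'evy's zero--one law completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Here constants may also depend on $\lambda$, $b$ and $\beta$. We have $\tau_n\asymp n^{1-\beta}r_n^2$ and $L_n\lesssim\log(n+1)$. Hence
\[
\Theta_n\gtrsim n^{1-(1-\beta)d/2}/\log(n+1).
\]
The exponent is positive, so by Lemma \ref{lem:decay} the sequence $D_n$ decays faster than any power of $n$.

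Fix $R>0$. The probability that some point of $B(0,R+1)$ is farther than $kr_k$ from $\cP_k$ is $O_R(\lambda_ke^{-ck^d})$. Almost surely this happens for only finitely many $k$. Put $\rho_n:=\sum_{k\ge n}kr_k\lesssim n^2r_n$. Then for large $n$, all $y\in B(0,R)$, all $x\in B(y,\rho_n)$ and all $k\ge n$, the point $\nu_n\circ\dots\circ\nu_k(x)$ lies in $\cP_n\cap B(y,2\rho_n)$. This point belongs to $A_{n-1}$ exactly when $x\in A_k$. Thus $y$ has a neighbourhood as required unless $B(y,2\rho_n)$ contains points of $\cP_n$ both inside and outside $A_{n-1}$.

Each such pair of points accounts for a set of $y$ of volume $O(\rho_n^d)$. By the Mecke formula and \eqref{eq:pl}, the expected volume of the set of all such $y$ is at most a constant times
\[
\rho_n^d\lambda_n^2\int_{|z|\le4\rho_n}\E g_{A_{n-1}}(z)\,dz
\lesssim(\rho_n/r_n)^{2d+2}\,\E e_{A_{n-1}}(r_n)\lesssim n^{4d+4}D_{n-1}.
\]
This is summable in $n$, so the exceptional set is almost surely null. It is closed by definition. Take $A_\infty$ to be the set of points having a neighbourhood which is contained in $A_n$ for all large $n$.
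\end{proof}

\section{Proof of Theorem \ref{thm:ext}}\label{sec:ext}

We use the following variance estimates, whose proof is postponed to Section \ref{sec:var}.

\begin{proposition}\label{prop:var}
\emph{(a)} There is a constant $C'$, depending on $d$ and $\lambda_1$, such that for $0\le m<m'\le n$,
\[
\Var[V_{m'}\mid\F_m]\lesssim V_m\big(S_{m'}-S_m+C'S_n^{7/8}\big).
\]
\emph{(b)} There is $\gamma_d\in(0,\infty)$, with $\gamma_2=2$, such that if $S_\infty=\infty$, then
\[
\max_{0\le m<m'\le n}\E\big|\Var[V_{m'}\mid\F_m]-\gamma_dV_m(S_{m'}-S_m)\big|=o(S_n).
\]
\end{proposition}

Part (a) shows that $(V_n)$ is bounded in $L^2$ when $S_\infty<\infty$, which proves Theorem \ref{thm:ext}(a). Part (b) with $m=0$ and $m'=n$ gives the variance asymptotics in Theorem \ref{thm:ext}(b). From now on let $S_\infty=\infty$.

\subsection*{An upper bound for the survival probability}

The next lemma says that, whatever the shape of the current set, its volume is likely to change substantially while $S_n$ grows by a comparable amount.

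\begin{lemma}\label{lem:exit}
There are constants $K_0,C_1,c_1\in(0,\infty)$ with the following property. Condition on $\F_m$, suppose that $x:=V_m>0$, and put $y:=\max(x,K_0r_{m+1}^d)$. Then there is a bounded stopping time $T>m$ such that
\[
S_T-S_m\le C_1y\qquad\text{and}\qquad\Pp[|V_T-x|\ge c_1y]\ge c_1x/y .
\]
\end{lemma}

\begin{proof}
First let $y=x$. Put $Y:=K_1x$ with a large constant $K_1$. We have
\begin{equation}\label{eq:clock}
a_k\le3w_k^Y+CYk^{-3}.
\end{equation}
This is trivial for $d\ge3$. For $d=2$, either $\log(2+Y/r_k^2)\le3\log(k+1)$, or else $r_k^2<Y/((k+1)^3-2)$. In particular, $\sum_kw_k^Y=\infty$.

Let $m'$ be the first index with $\sum_{m<k\le m'}w_k^Y\ge Y$. This sum is at most $2Y$, so \eqref{eq:clock} gives $S_{m'}-S_m\lesssim Y$. Let $T$ be the minimum of $m'$ and the first $k>m$ with $|V_k-x|\ge x/2$. Put
\[
Q:=\E(V_T-x)^2=\E\sum_{m<k\le T}q_k<\infty .
\]
For $k\le T$, \eqref{eq:q} gives $\E[(V_k-V_{k-1})^4\mid\F_{k-1}]\lesssim x^2q_k/K_0$. Using $z^2\le x^2+z^4/x^2$, we get
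\[
Q\le\tfrac12x^2+2\,\E(V_T-V_{T-1})^2\le\tfrac52x^2+CQ/K_0 .
\]
We fix $K_0$ so large that this implies $Q\le5x^2$.

In \eqref{eq:duh}, replace $M_k$ by $\1\{T\ge k\}M_k$. The terms remain orthogonal, and their sum still equals $f_n$ on $\{T\ge n\}$. By \eqref{eq:heat} and Lemma \ref{lem:W},
\[
\E[V_n;T\ge n]\lesssim x^2\sigma_{m+1,n}^{-d}+\sum_{k=m+1}^n\sigma_{k,n}^{-d}\,\E[q_k;T\ge k].
\]
For $m<n\le m'$ the left side equals $\E[V_{n-1};T\ge n]$, which is at least $(x/2)\Pp[|V_T-x|<x/2]$. Multiply by $w_n^Y$, sum over $m<n\le m'$, and apply Lemma \ref{lem:w}. This gives
\[
xY\,\Pp[|V_T-x|<x/2]\lesssim x^2+Q\lesssim x^2 .
\]
For large $K_1$ the probability on the left is at most $1/2$, as required.

Now let $y>x$. Take $T:=m+1$, so that $S_T-S_m\lesssim y$, and put $\Delta:=V_T-x$. By \eqref{eq:nash} and \eqref{eq:q},
\[
\E\Delta^2\asymp xy,\qquad \E\Delta^4\lesssim xy^3 .
\]
Also $\E[\Delta^2;|\Delta|<cy]\le cy\,\E|\Delta|\le2cxy$, which is at most $\E\Delta^2/2$ for small $c$. The Cauchy--Schwarz inequality now gives $\Pp[|\Delta|\ge cy]\gtrsim x/y$.
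\end{proof}

\begin{lemma}\label{lem:surv}
For $m<n$ we have $\Pp[A_n\ne\varnothing\mid\F_m]\lesssim V_m/(S_n-S_m)$.
\end{lemma}

\begin{proof}
Let $K\ge2C_1$ be a large constant. For $j<n$ put
\[
H_j:=1-\exp\big(-KV_j/(S_n-S_j)\big).
\]
At time $j$, define $x$ and $y$ as in Lemma \ref{lem:exit}, and put $s:=S_n-S_j$ and $\theta:=K/s$. Suppose that $x>0$ and $\theta y\le1$, and let $T$ be the stopping time of that lemma. Then $S_n-S_T\ge s-C_1y\ge s/2$. Hence $T<n$, and
\[
H_T\le1-e^{-\theta V_T}+2C_1K^{-1}\theta^2yV_T .
\]
On $\{|V_T-x|\ge c_1y\}$, the concave function $z\mapsto1-e^{-\theta z}$ at $z=V_T$ lies at least $c\theta^2y^2$ below its tangent at $x$. Since $\E[V_T\mid\F_j]=x$, we obtain
\[
\E[H_T\mid\F_j]\le H_j-c\theta^2xy+2C_1K^{-1}\theta^2xy .
\]
We fix $K$ so that the right side is at most $H_j$.

Starting from $j=m$, repeat this step until $x=0$ or $\theta y>1$. The procedure ends at a stopping time $j_*<n$ with
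\[
\E[H_{j_*}\mid\F_m]\le H_m\le KV_m/(S_n-S_m).
\]
It remains to check that $\Pp[A_n\ne\varnothing\mid\F_{j_*}]\lesssim H_{j_*}$. This is clear if $x=0$ or $\theta x>1$. In the remaining case $\theta x\le1<\theta K_0r_{j_*+1}^d$. Survival requires a point of $\cP_{j_*+1}$ in $A_{j_*}$, which has probability at most $x/r_{j_*+1}^d\le K_0\theta x\lesssim H_{j_*}$.
\end{proof}

In particular, $A_n$ is almost surely empty for all large $n$.

\subsection*{The limit law}

Write $\gamma=\gamma_d$. In this subsection constants may depend on $v$, $\lambda_1$ and a fixed $\theta>0$. Fix an integer $J$. For large $n$ choose $0=m_0<\dots<m_J=n$ with $S_{m_i}=iS_n/J+O(1)$. Put $X_i:=V_{m_i}/S_n$ and $\Delta_i:=X_{i+1}-X_i$. Proposition \ref{prop:var}(b) gives
\begin{equation}\label{eq:m2}
\E\big|\E[\Delta_i^2\mid\F_{m_i}]-\gamma X_i/J\big|=o(1/S_n).
\end{equation}

We also need a higher moment. Let $U:=\sum_{m_i<k\le m_{i+1}}q_k$. For large $n$, Proposition \ref{prop:var}(a) and Doob's inequality give
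\[
\E U^2\le2\,\E\sum_{m_i<k\le m_{i+1}}q_k\Var[V_{m_{i+1}}\mid\F_{k-1}]
\lesssim\frac{S_n}J\,\E\Big[U\max_{k\le n}V_k\Big]
\lesssim\frac{S_n}J(\E U^2)^{1/2}S_n^{1/2}.
\]
Thus $\E U^2\lesssim S_n^3/J^2$. Burkholder's inequality \cite{Bur} bounds the fourth moment of a sum of martingale differences by a constant times the second moment of the sum of their conditional variances, plus a constant times the sum of their fourth moments. With \eqref{eq:q} it yields
\[
S_n^4\,\E\Delta_i^4\lesssim\E U^2+\E U\lesssim S_n^3/J^2 .
\]
Since $\E\Delta_i^2\lesssim1/(JS_n)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:m3}
\E|\Delta_i|^3\lesssim J^{-3/2}/S_n .
\end{equation}

Put $\theta_i:=\theta/(1+\gamma\theta(1-i/J)/2)$, so that $\theta_{i+1}-\theta_i=\gamma\theta_{i+1}^2/(2J)+O(J^{-2})$. Taylor's formula, \eqref{eq:m2}, \eqref{eq:m3} and $\E X_i=v/S_n$ give
\begin{align*}
\E e^{-\theta_{i+1}X_{i+1}}
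&=\E\Big[e^{-\theta_{i+1}X_i}\Big(1+\frac{\gamma\theta_{i+1}^2X_i}{2J}\Big)\Big]+\frac{O(J^{-3/2})+o(1)}{S_n}\\
&=\E e^{-\theta_iX_i}+\frac{O(J^{-3/2})+o(1)}{S_n}.
\end{align*}
Sum over $i$, and let first $n\to\infty$ and then $J\to\infty$. We obtain
\begin{equation}\label{eq:lap}
S_n\,\E\big[1-e^{-\theta V_n/S_n}\big]\to\frac{v\theta}{1+\gamma\theta/2}.
\end{equation}
Letting $\theta\to\infty$ shows that $\liminf S_n\Pp[A_n\ne\varnothing]\ge2v/\gamma$.

Both sides of \eqref{eq:lap} are concave in $\theta$, so their derivatives converge:
\[
\E[V_ne^{-\theta V_n/S_n}]\to v(1+\gamma\theta/2)^{-2}.
\]
Thus the size-biased law of $V_n/S_n$ converges to the size-biased law of an exponential variable $Z$ with mean $\gamma/2$. Consequently, for every $K>0$,
\[
S_n\,\E\min(1,KV_n/S_n)\to(2v/\gamma)\,\E\min(1,KZ)\le2v/\gamma .
\]
Given $\varepsilon\in(0,1)$, choose $m=m(n)$ with $S_m\sim(1-\varepsilon)S_n$. For large $n$, Lemma \ref{lem:surv} gives
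\[
\Pp[A_n\ne\varnothing]\le\E\min(1,C\varepsilon^{-1}V_m/S_m).
\]
Therefore $\limsup S_n\Pp[A_n\ne\varnothing]\le2v/(\gamma(1-\varepsilon))$. This proves the asymptotics of the survival probability. Dividing \eqref{eq:lap} by $S_n\Pp[A_n\ne\varnothing]$ identifies the conditional limit law and completes the proof of Theorem \ref{thm:ext}.\qed

\section{Variance asymptotics}\label{sec:var}

It remains to prove Proposition \ref{prop:var}. We write $Q_k:=\E[q_k\mid\F_m]$, so that
\[
\Var[V_{m'}\mid\F_m]=\sum_{m<k\le m'}Q_k,\qquad Q_k\lesssim r_k^dV_m .
\]

\subsection*{The planar case}

\emph{Upper bound.} Fix $\eta\in(0,1/4]$. Constants $C_\eta$ may depend on $\eta$ and $\lambda_1$. Divide $(m,m']$ into maximal intervals on which $\lfloor\log\lambda_k/\log(1+\eta)\rfloor$ is constant. Let $I$ be one of them, $l$ its last index, and $r$ the largest $r_k$ with $k\in I$. Summing \eqref{eq:energy} over the final indices $j\in I$ gives
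\[
\sum_{k\in I}\sum_{j=k}^l\E[W_{k,j}\mid\F_m]\le|I|V_m .
\]
By Lemma \ref{lem:W}, the inner sum is at least $Q_k(\log(l-k+1)-C)/(2r^2)$. If $l-k+1\ge l^{1-\eta}$ and $l$ is large in terms of $\eta$, this is at least $Q_k(1-2\eta)\log(l+1)/(2r^2)$. For the remaining $k$ we use $Q_k\lesssim r^2V_m$. Hence
\[
\sum_{k\in I}Q_k\le V_m\Big((2+C\eta)\sum_{k\in I}a_k+C_\eta l^{1-\eta}r^2\Big).
\]
Monotonicity gives $lr^2/\log(l+1)\le2S_n$, and so $l^{1-\eta}r^2\le C_\eta S_n^{1-\eta/2}r^\eta$. The sum of $r^\eta$ over the intervals is bounded by a geometric series. Therefore
\begin{equation}\label{eq:U}
\Var[V_{m'}\mid\F_m]\le V_m\big((2+C\eta)(S_{m'}-S_m)+C_\eta S_n^{1-\eta/2}\big).
\end{equation}
The choice $\eta=1/4$ proves part (a).

\emph{Lower bound.} Let $S_\infty=\infty$ and put $Y:=S_n/\eta$. For $j\le n$ let $w_j:=a_j/(1+\eta)$ if this number is at most $w_j^Y$. Put $w_j:=0$ in all other cases. An index $j\le n$ with $w_j=0$ satisfies $r_j^2<Y/((j+1)^{1+\eta}-2)$. For any fixed large $j_0$, such indices contribute at most $S_{j_0}+C_\eta j_0^{-\eta}S_n$ to $S_n$. Hence $\sum_jw_j\sim S_n/(1+\eta)$.

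Lemma \ref{lem:w} and a telescoping sum give, uniformly in $k$,
\[
\sum_{j\ge k}\frac{w_j}{\sigma_{k,j}^{2}}\le1+\eta+o(1),\qquad
\sum_{j\ge k}\frac{w_jr_k^2}{\sigma_{k,j}^{4}}\le\frac2{\log(2+Y/r_1^2)}=o(1).
\]
Multiply \eqref{eq:energy}, with initial index $0$ and final index $j$, by $w_j$ and sum. By \eqref{eq:heat} and Lemma \ref{lem:W},
\[
v\sum_jw_j\le Cv^2+\tfrac12(1+\eta+o(1))\Var V_n .
\]
As $\eta$ is arbitrary, $\Var V_n\ge(2-o(1))vS_n$.

\emph{Conclusion.} For each of the three intervals $(0,m]$, $(m,m']$ and $(m',n]$, consider the difference between the right and left sides of \eqref{eq:U}. These differences are non-negative. The sum of their expectations is at most
\[
(2+C\eta)vS_n-\Var V_n+o(S_n)\le C\eta vS_n+o(S_n).
\]
Each of them is thus at most $C\eta vS_n+o(S_n)$ in $L^1$, uniformly in $m$ and $m'$. Letting $\eta\to0$ proves part (b) with $\gamma_2=2$.

\subsection*{Dimensions $d\ge3$}

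Part (a) follows from $Q_k\lesssim r_k^dV_m$. For part (b), move two points with initial difference $z$ repeatedly to their nearest neighbours in independent Poisson processes of unit intensity. Let $Z_K(z)$ be their difference after $K$ steps. With $\mu$ from Lemma \ref{lem:one}(c) and $\pi$ from Remark (iv), define
\[
\gamma:=\int(1-\pi(z))\,\mu(dz).
\]
Since $\E\pi(Z_1(z))=\pi(z)$, this agrees with the formula in that remark.

Two points at distance at most $R$ merge in the next step with probability at least $c(R)>0$. Hence $\sum_K\Pp[0<|Z_K(z)|\le R]<\infty$. By dominated convergence, for each fixed $R$ and as $K\to\infty$,
\[
\varepsilon_1(K,R):=\int\big(\Pp[0<|Z_K(z)|\le R]+|\Pp[Z_K(z)=0]-\pi(z)|\big)\,|\mu|(dz)\to0 .
\]

Fix integers $J,K\ge1$ and numbers $R>0$ and $\eta\in(0,1)$. Call $k$ \emph{regular} if $k>J$ and $\lambda_{k+K+1}\le(1+\eta)\lambda_{k-J+1}$. Each interval $[(1+\eta)^s,(1+\eta)^{s+1})$ contains $\lambda_k$ for at most $J+K+1$ irregular indices $k$. So $\sum r_k^d$ over the irregular indices is finite.

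Let $k$ be regular and put $r:=r_{k+K+1}$. By Lemma \ref{lem:one}(c),
\[
q_{k+K+1}=r^d\int g_{A_{k+K}}(rz)\,\mu(dz).
\]
By stationarity, $\E[g_{A_{k+K}}(rz)\mid\F_k]$ is the mean of $g_{A_k}(rZ)$. Here $rZ$ is the difference of the images of $rz$ and $0$ under $\nu_{k+1}\circ\dots\circ\nu_{k+K}$. The processes involved can be realised as thinnings of processes with intensity $\lambda_{k+K+1}$, each point being removed with probability at most $\eta$. Hence the laws of $Z$ and $Z_K(z)$ are within $2K\eta$ in total variation.

Write $c_k(z):=\Vol(A_k\cap(A_k+z))$. Then $g_{A_k}(z)=(V_k-c_k(z))\1\{z\ne0\}$ and $0\le c_k\le V_k$. It follows that
\begin{equation}\label{eq:mf}
\E\big|\E[q_{k+K+1}\mid\F_k]-\gamma r_k^dV_k\big|
\lesssim r_k^d\Big(vK\eta+v\,\varepsilon_1(K,R)+\sup_{|z|>R}\E c_k(rz)\Big).
\end{equation}

To bound the supremum, follow two points at distance more than $Rr$ through $\cP_k,\dots,\cP_{k-J+1}$. They can be coupled with two independently moving points, and the coupling fails with probability at most some $\varepsilon_2(R,J)$ which tends to zero as $R\to\infty$. For independently moving points we use the Cauchy--Schwarz inequality. This gives
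\[
\sup_{|z|>R}\E c_k(rz)\le v\,\varepsilon_2(R,J)+\zeta_k,\qquad
\zeta_k:=\E\|p_{k-J+1,k}*f_{k-J}\|^2 .
\]
By \eqref{eq:duh}, \eqref{eq:heat} and Lemma \ref{lem:W},
\[
\zeta_k\lesssim v^2\sigma_{1,k}^{-d}+\sum_{j\le k-J}\sigma_{j,k}^{-d}\,\E q_j .
\]
Since $r_k^d\sigma_{j,k}^{-d}\le(k-j+1)^{-d/2}$ and $\sum_{j\le n}\E q_j\lesssim vS_n$, we get
\[
\sum_{J<k\le n}r_k^d\zeta_k\lesssim v^2+J^{1-d/2}vS_n .
\]

Now condition on $\F_m$ inside the absolute value in \eqref{eq:mf}, and sum over the regular $k\in(m,m']$. The irregular indices and the $2K+2$ terms at the ends contribute an amount which is bounded as $n\to\infty$. We conclude that
\begin{multline*}
\limsup_{n\to\infty}\frac1{vS_n}\max_{m<m'\le n}\E\big|\Var[V_{m'}\mid\F_m]-\gamma V_m(S_{m'}-S_m)\big|\\
\lesssim J^{1-d/2}+\varepsilon_2(R,J)+\varepsilon_1(K,R)+K\eta .
\end{multline*}
Choosing $J$, $R$, $K$ and $\eta$ in this order makes the right side arbitrarily small.

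It remains to see that $\gamma>0$. Since $S_\infty=\infty$, we have $\sigma_{1,k}\to\infty$, and so $e_A(\sigma_{1,k})\gtrsim v$ for large $k$ by \eqref{eq:nash}. Theorem \ref{thm:var} then gives $\Var V_n\gtrsim vS_n$ for large $n$, which forces $\gamma>0$. This proves Proposition \ref{prop:var} with $\gamma_d=\gamma$.\qed

\end{document}
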